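\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\def\A{\mathcal{A}}
\def\Z{\mathbb{Z}}
\def\sepk{[n]^{(r)}_{k}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{A Parity Proof of Talbot's Theorem on Separated Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place $1,\ldots,n$ around a circle, and call a set \emph{$k$-separated} if at least $k$ points lie between any two of its elements.

Talbot proved that an intersecting family of $k$-separated $r$-sets is largest when it consists of all such sets through one point, and that there is no other extremal family unless $k=1$ and $n=2r+2$. We give a short proof of both statements. The bound is a dimension count over $\mathbb{F}_2$ and needs neither induction nor compression.
\end{abstract}

\section{Introduction}
Call a family of sets \emph{intersecting} if no two of its members are disjoint, and write $[n]^{(r)}$ for the family of $r$-subsets of $[n]=\{1,\ldots,n\}$. The easiest way to build an intersecting family is to take every set through a fixed point. Erd\H os, Ko and Rado showed that for $n\geq 2r$ one cannot do better.

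\begin{theorem}[Erd\H os, Ko and Rado \cite{EKR}]
If $n\geq 2r$, then an intersecting subfamily of $[n]^{(r)}$ has at most $\binom{n-1}{r-1}$ members.
\end{theorem}
{\footnotesize Mathematics Subject Classification: 05D05, 05C65.}
\medskip

This determines the independence number of the Kneser graph, in which two $r$-sets are adjacent when they are disjoint. Lov\'asz \cite{LOV} found the chromatic number of that graph, and Schrijver \cite{SCH} showed that it does not drop if we keep only the sets with no two cyclically consecutive points. Holroyd and Johnson (see \cite{HOL}) conjectured that the Erd\H os-Ko-Rado theorem also survives this restriction, and a more general one.

For $k\geq1$, a set $A=\{a_1<\cdots<a_r\}\subseteq[n]$ is \emph{$k$-separated} if $a_{i+1}-a_i>k$ for $1\leq i\leq r$, where $a_{r+1}=a_1+n$. These sets form the family $\sepk$, and those containing a point $w$ form the \emph{star} $\A^*_w$. A member of $\A_w^*$ is specified by the $r$ positive integers $a_{i+1}-a_i-k$, listed starting from $w$. Their sum is $n-kr$, so $|\A_w^*|=\binom{n-kr-1}{r-1}$. Talbot proved the conjecture and settled the question of uniqueness.

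\begin{theorem}[Talbot \cite{TAL}]
\label{main}
Let $k,r\geq1$ and $n\geq(k+1)r$. Every intersecting family $\A\subseteq\sepk$ satisfies $|\A|\leq\binom{n-kr-1}{r-1}$. Equality holds only for stars, except when $k=1$, $r\geq2$ and $n=2r+2$, where it also holds for other families.
\end{theorem}

Talbot's proof is an induction. It compresses $\A$ and reassembles the pieces into two intersecting families on smaller circles. Borg and Feghali \cite{BF} found a much shorter induction of this kind, which gives the bound but does not treat equality. Litjens, Polak, Sevenster and Vena \cite{LPSV} extended the bound, by Talbot's method, to families in which no two sets interlace. For $k=1$ the largest such families correspond to triangulations of cyclic polytopes, by work of Oppermann and Thomas \cite{OT}.

We prove all of Theorem \ref{main} by a different route. We attach to each $k$-separated set a vector in a space of dimension $\binom{n-kr-1}{r-1}$, and one parity count shows that the vectors of an intersecting family are independent. In the case of equality they form a basis, and this reduces uniqueness to an argument about the order of a few points on the circle.

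Several ingredients are borrowed. Bounding a hypergraph by linear algebra and rainbow edges goes back to Lov\'asz's theorem on hypergraph forests \cite{LOV2}; see also Parekh \cite{PAR}. The parity count is the one in Sperner's lemma. The search for independent vectors was suggested by the link with tilting modules in \cite{OT}. Merging neighbouring points is used in both \cite{TAL} and \cite{OT}, and we also need the equality case of Katona's lemma on arcs \cite{KAT}. Everything we use is proved below.

Section 2 contains the bound and Section 3 the uniqueness. The last section deals with the exceptional case.

\section{The Erd\H os-Ko-Rado bound for $k$-separated sets}
\begin{theorem}
\label{bound}
If $n\geq(k+1)r$ and $\A\subseteq\sepk$ is intersecting, then $|\A|\leq\binom{n-kr-1}{r-1}$.
\end{theorem}

The idea is to delete $k$ points from every gap of $A$, leaving an $r$-set $X(A)$ on a circle of $m=n-kr$ points. For $r=2$ the sets $X(A)$, $A\in\A$, turn out to be the edges of a forest, so there are at most $m-1$ of them. The same holds for all $r$ once ``forest'' is expressed in linear terms.

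\begin{proof}[Proof of Theorem \ref{bound}]
Let $m=n-kr$. For an $r$-set $X\subseteq\Z_m$, let $\partial X$ be the formal sum over $\mathbb{F}_2$ of its $(r-1)$-subsets, and let $W_m$ be the span of these vectors. If $0\notin X$, then the vectors of the $r+1$ subsets of $X\cup\{0\}$ of size $r$ sum to zero, since every term occurs twice. So the $\partial X$ with $0\in X$ span $W_m$. They are independent, as $X\setminus\{0\}$ occurs in only one of them. Hence $\dim W_m=\binom{m-1}{r-1}$.

For $A=\{a_1<\cdots<a_r\}\in\sepk$ put
\begin{equation}
\label{x}
x_i=a_i-ki+\sigma(A)\quad(1\leq i\leq r),\qquad\text{where }\sigma(A)=\max(k-a_1,0).
\end{equation}
Note that $0\leq\sigma(A)<k$ and $x_1=\max(a_1-k,0)$. Being $k$-separated means exactly that $x_1<\cdots<x_r<x_1+m$. Also $x_r\leq m$, because either $\sigma(A)=0$ or $x_1=0$. Let $X(A)$ be the $r$-set $\{x_1,\ldots,x_r\}$ in $\Z_m$. The theorem now follows from the next lemma.

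\begin{lemma}
\label{indep}
If $\A\subseteq\sepk$ is intersecting, then the vectors $\partial X(A)$, $A\in\A$, are linearly independent.
\end{lemma}
Indeed, it gives $|\A|\leq\dim W_m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{indep}]
Suppose the vectors of a non-empty family $\mathcal{C}\subseteq\A$ sum to zero. Choose $A\in\mathcal{C}$ with $x_1+\cdots+x_r$ as large as possible, and extend its sequence by $x_{i+r}=x_i+m$. The intervals $[x_i,x_{i+1})$, $1\leq i\leq r$, divide $\Z_m$ into $r$ arcs.

Call an $(r-1)$-set \emph{good} if it has one point in each of the first $r-1$ arcs. An $r$-set has exactly one good subset if it meets all $r$ arcs, and none or two otherwise. The total number of good terms in our sum is even, and $X(A)$ meets all the arcs. Hence so does $X(B)$ for some other $B=\{b_1<\cdots<b_r\}\in\mathcal{C}$. If $(y_i)$ is the extended sequence of $B$, there is therefore an integer $h$ with
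\[
x_i\leq y_{i+h}<x_{i+1}\quad\text{for all }i.
\]
We cannot have $h\geq2$, as then $y_1<x_0=x_r-m\leq0$.

If $h\leq0$, then $y_i\geq x_i$ for all $i$, so $y_i=x_i$ by the choice of $A$. By (\ref{x}), $B$ is a translate of $A$ by a non-zero amount less than $k$ in absolute value. Thus $A\cap B=\emptyset$.

If $h=1$, then $x_{i-1}\leq y_i<x_i$. In particular $x_1>0$, so $\sigma(A)=0$. Adding $ki$ gives $b_i+\sigma(B)<a_i$ for $1\leq i\leq r$ and $a_{i-1}+k\leq b_i+\sigma(B)$ for $2\leq i\leq r$. Hence $b_1<a_1<b_2<\cdots<b_r<a_r$, and again $A\cap B=\emptyset$. Both cases contradict the assumption on $\A$.
\end{proof}

\section{The extremal families of $k$-separated sets}
Call an intersecting family \emph{extremal} if it attains the bound of Theorem \ref{bound}.

\begin{theorem}
\label{unique}
Let $n\geq(k+1)r$ and $(k,n)\neq(1,2r+2)$. Then every extremal family $\A\subseteq\sepk$ is a star.
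\end{theorem}

Here is the plan. If we shrink the circle to $(k+1)r+1$ points, then $\A$ stays extremal, and on so small a circle it must be a star. Each way of shrinking thus singles out a point, its centre. Since $\A$ is intersecting, the centres of two similar shrinkings can only occur in certain positions, and this forces them to coincide.

\begin{proof}[Proof of Theorem \ref{unique}]
Put $s=k+1$ and $d=n-sr$. If $r=1$ or $d=0$, then $\A$ and the stars each consist of one set. So assume $r\geq2$ and $d\geq1$.

Regard the circle as a cycle $C$ with $n$ edges. We write $E+e$ and $E-e$ for adding and removing an edge, and $(e,f)$ for the set of points passed in going clockwise from the edge $e$ to the edge $f$. Contracting a set $E$ of edges gives a shorter cycle. Let $\A/E$ consist of those images of members of $\A$ that are $k$-separated $r$-sets on it. This family is intersecting. We use three lemmas, which are proved afterwards.

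\begin{lemma}
\label{contract}
If $|E|\leq d$, then $\A/E$ is extremal.
\end{lemma}

Now let $|E|=d-1$. For a point $q$ and an edge $t$, let $S(E,q,t)$ be the set of points $y$ such that, on the path from $q$ to $y$ in $C-t$, the number of edges outside $E$ is a multiple of $s$. Call $q$ a \emph{centre} of $E$ if $S(E,q,t)$ contains a member of $\A$ for every edge $t$.

\begin{lemma}
\label{centre}
Every set of $d-1$ edges has a centre. Some such set $E_0$ has a centre $w$ that lies on no edge of $E_0$.
\end{lemma}

\begin{lemma}
\label{order}
Let $F$ be a set of $d$ edges and let $e,f\in F$ be distinct. Let $p$ be a centre of $F-e$ and $p'$ a centre of $F-f$.
\begin{itemize}
\item[(a)] The points $p$ and $p'$ lie in the same component of $C-e-f$.
\item[(b)] If $k\geq2$, then along this component from $e$ to $f$ the point $p$ does not come strictly before $p'$.
\end{itemize}
\end{lemma}

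Fix a centre $q(E)$ for every set $E$ of $d-1$ edges, with $q(E_0)=w$. Let $e^-$ and $e^+$ be the edges just before and just after $w$. We claim that
\begin{equation}
\label{claim}
q(E)=w\quad\text{whenever }e^-,e^+\notin E.
\end{equation}
This implies the theorem. Given $B\in\A_w^*$, choose edges with both ends outside $B$ whose contraction leaves exactly $k$ points in each gap of $B$. They form a set $F$ of $d$ edges, and $S(F-t,w,t)=B$ for $t\in F$. By (\ref{claim}) we get $B\in\A$. So $\A_w^*\subseteq\A$, and the two families have the same size.

For $d=1$ the claim is trivial, so let $d\geq2$. Any $E$ in (\ref{claim}) can be reached from $E_0$ by exchanging one edge at a time, never using $e^-$ or $e^+$. It is therefore enough to show, for two such sets $R+e$ and $R+f$, that $q(R+e)=w$ implies $q(R+f)=w$. Put
\[
u=q(R+e^-),\qquad v=q(R+e^+).
\]
We show that $u=v=w$. Lemma \ref{order}(a), applied to $R+f+e^-$ and to $R+f+e^+$, then places $q(R+f)$ in $(e^-,f)\cap(f,e^+)=\{w\}$, as required.

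Suppose first that $k\geq2$. Apply Lemma \ref{order} to the edges $e^-,e$ of $F=R+e+e^-$, with $p=w$ and $p'=u$. By (a), $u$ lies in $(e^-,e)$, whose first point is $w$. By (b), $u=w$. Symmetrically $v=w$.

Now suppose that $k=1$. Then $d\neq2$, so $R\neq\emptyset$. We use the following consequence of Lemma \ref{order}(a), for any set $F$ of $d$ edges and any $g\in F$.
\begin{itemize}
\item[$(*)$] If $q(F-g)$ lies in a component $L$ of $C-F$ that has $g$ at one end, then $q(F-h)\in L$ for all $h\in F$.
\end{itemize}
Indeed, if $g'$ is the edge at the other end of $L$, then $q(F-g')\in L$. For any other $h$, the point $q(F-h)$ then lies in the components of $C-g-h$ and $C-g'-h$ that contain $L$, and these meet only in $L$.

Let $L^-$ and $L^+$ be the components of $C-(R+e^-+e^+)$ just before and just after the component $\{w\}$. They are distinct because $R\neq\emptyset$. Applying $(*)$ to $R+e+e^-$ with $g=e^-$ gives $u\in\{w\}\cup L^+$, and symmetrically $v\in\{w\}\cup L^-$. Both $\{w\}$ and $L^+$ have $e^+$ at one end. So $(*)$, applied to $R+e^-+e^+$ with $g=e^+$, puts $u$ and $v$ in the same component. This can only be $\{w\}$.
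\end{proof}

It remains to prove the three lemmas. We keep the notation above.

\begin{proof}[Proof of Lemma \ref{contract}]
We may contract one edge at a time, and by rotation we may take this edge to be $\{n-1,n\}$. The image $A'$ of $A$ is then obtained by replacing $n$ with $n-1$. Since $a_r=n$ exactly when $x_r=m$, formula (\ref{x}) gives $A'$ the sequence $\min(x_i,m-1)$.

Let $\rho:\Z_m\to\Z_{m-1}$ be the corresponding map, which merges $m-1$ with $m$. If $|\rho(X(A))|=r$, then $A'\in[n-1]^{(r)}_k$ and $X(A')=\rho(X(A))$. Send each $(r-1)$-set to its image under $\rho$, or to zero if the image is smaller, and extend linearly. This takes $\partial X$ to $\partial\rho(X)$ if $|\rho(X)|=r$ and to zero otherwise, so it maps $W_m$ onto $W_{m-1}$. By Lemma \ref{indep} the vectors of $\A$ span $W_m$. Hence those of the contracted family span $W_{m-1}$, and that family has at least $\dim W_{m-1}$ members.
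\end{proof}

\begin{proof}[Proof of Lemma \ref{centre}]
We first check that an extremal family on $\Z_{sr+1}$ is a star. It has $r$ members, and the $k$-separated $r$-sets are the progressions
\[
P_j=\{js,(j+1)s,\ldots,(j+r-1)s\},\qquad j\in\Z_{sr+1}.
\]
As $sr+1>2r$, the set $P_j$ is disjoint from $P_{j-r}$ and from $P_{j-r-1}$. We may assume that $P_0$ is a member and $P_{-1}$ is not. The other $r-1$ members meet $P_0$, so there is exactly one from each pair $\{P_j,P_{j-r}\}$, $1\leq j<r$. Thus $P_{r-1}$ is a member. Each member $P_j$ with $2\leq j<r$ excludes $P_{j-r-1}$, and so forces $P_{j-1}$. The family is therefore $\{P_0,\ldots,P_{r-1}\}$, a star.

Now let $|E|=d-1$. The edges of $E$ join the points of $C$ into $sr+1$ arcs, and $\A/E$ is a star by Lemma \ref{contract}. Label the arcs $I_i$, $i\in\Z_{sr+1}$, clockwise so that it is the star at $0$. Take $A,B\in\A$ with images $\{0,s,\ldots,(r-1)s\}$ and $\{0,-s,\ldots,-(r-1)s\}$. These images share only $0$. So $A$ and $B$ share a point $q\in I_0$, and neither has another point in $I_0$.

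Transfer the points of $I_0$ before $q$ to $I_{-1}$, and those after $q$ to $I_1$. The new arcs come from a set $E_0$ of $d-1$ edges, none containing $q$. The images of $A$ and $B$ are unchanged, so the star $\A/E_0$ is again the star at $0$, which now stands for $q$ alone. Consequently, for each $0\leq j<r$, some member of $\A$ consists of $q$ and one point from each of
\[
I_{-js},\ldots,I_{-2s},I_{-s},\quad I_s,I_{2s},\ldots,I_{(r-1-j)s}.
\]
None of these arcs was altered by the transfer.

Deleting an edge $t$ splits at most one arc. So the path $C-t$ has whole arcs $I_1,\ldots,I_\alpha$ after $q$ and $I_{-1},\ldots,I_{-\beta}$ before $q$, with $\alpha+\beta\geq sr-1$. Then $\lfloor\alpha/s\rfloor+\lfloor\beta/s\rfloor\geq r-1$, so one of the members just found lies in $S(E,q,t)$. Thus $q$ is a centre of $E$, and for the same reason of $E_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{order}]
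Reflecting if necessary, assume $p\in(e,f)$. Colour the points with $\Z_s$ so that $p$ has colour $0$ and the colour, read clockwise, is constant across edges of $F$ and rises by one across all other edges. This is consistent because there are $sr$ other edges. Write $(g,h)_i$ for the set of points of colour $i$ in $(g,h)$.

The sets $S(F-e,p,e)$ and $S(F-f,p',f)$ are the colour classes of $p$ and $p'$. Both contain members of $\A$, so they meet, and $p'$ also has colour $0$. If $t\neq e$ and $p\in(e,t)$, then
\begin{equation}
\label{S}
S(F-e,p,t)=(e,t)_0\cup(t,e)_1,
\end{equation}
since the path from $p$ to a point of $(t,e)$ runs anticlockwise through $e$, which now counts.

(a) If $p'\in(f,e)$, then in the same way $S(F-f,p',e)=(f,e)_0\cup(e,f)_1$. This is disjoint from the set (\ref{S}) with $t=f$, although both contain members of $\A$.

(b) If $p$ comes strictly before $p'$, take an edge $t$ between them. The mirror image of (\ref{S}) is $S(F-f,p',t)=(t,f)_0\cup(f,t)_{-1}$. For $s\geq3$ the colours $0,1,-1$ are distinct, so this set is disjoint from the set (\ref{S}), again a contradiction.
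\end{proof}

\section{The exceptional case for separated sets}
We finish the proof of Theorem \ref{main} by showing that the exception is needed. Talbot's examples \cite{TAL} are the cases $V=\{1,3,\ldots,4i+1\}$ of the following construction.

\begin{theorem}
Let $n=2r+2$ and $i\geq1$, and let $V$ be a set of $2i+1$ odd points of $[n]$. Then $\mathcal{B}=\{A\in[n]^{(r)}_1:|A\cap V|\geq i+1\}$ is extremal and is not a star.
\end{theorem}

\begin{proof}
Any two members meet in $V$. Take a run $I$ of $\ell$ cyclically consecutive odd points, where $1\leq\ell\leq r$. Adding the $r-\ell$ even points not adjacent to $I$ gives a member of $[n]^{(r)}_1$. There are $r(r+1)$ runs, and exactly one of each complementary pair contains a majority of $V$. So $|\mathcal{B}|\geq\binom{r+1}{2}=\binom{n-r-1}{r-1}$, and $\mathcal{B}$ is extremal. The runs with $\ell=r$ all belong to $\mathcal{B}$ and have no common point.
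\end{proof}

\end{document}
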